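\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of H\"older Continuity for 2D Navier-Stokes Flows with Singular Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract } We give a short proof of the local H\"older and BMO regularity theorem of Constantin and Seregin for the 2D Navier-Stokes equations with a singular force. One elementary estimate for the Stokes system, iterated once, yields the full exponent. A separate argument shows that the resulting bounds do not depend on the modulus of absolute continuity of the integral of $|u|^4$.

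\bigskip
\noindent{\bf Mathematics Subject Classification}: 35Q30, 35B65, 76D03.

\section{Introduction}

This note concerns planar Navier-Stokes flows driven by the divergence of a rough stress. Such forces occur in models of complex fluids, where the stress due to suspended particles is a priori only bounded. Constantin and Seregin \cite{CS1} proved that if the stress lies in a suitable Campanato space, then every local solution with velocity in $L^4$ and pressure in $L^2$ is H\"older continuous, or has bounded mean oscillation in the limiting case. They used this theorem in \cite{CS2} to obtain global bounds for a Navier-Stokes and Fokker-Planck system.

The only proof known to us is the original one. It compares the velocity with a solution of the heat equation and treats the whole pressure as a force. The pressure then enters the velocity estimate with a coefficient that is not small. It needs a decay estimate of its own, and the two estimates are joined in a functional involving two different radii. Iteration gives half of the required exponent. To recover the other half, one bounds the growth of the mean values of the velocity, deduces a Morrey estimate, and iterates again.

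This loss disappears if the harmonic part of the pressure is integrated exactly instead of being treated as a force. If $\pa_tv-\Delta v+\na\pi=0$ and $\pi$ is harmonic in $x$, then
$$v+\int^t\na\pi\,ds$$
solves the heat equation. For $\pi\in L^2$ the integral is $\frac12$-H\"older in time, so $v$ is Lipschitz in the parabolic metric. Velocity and pressure therefore decay together, on the same cylinder and at the full rate. The two-radius functional, the growth estimate for the means, the Morrey estimate and the second iteration are no longer needed. No boundary value problem has to be solved.

The ingredients have a history. The iteration method is Campanato's \cite{Cam}. From \cite{CS1} we keep the choice of norms, the splitting off of a harmonic pressure, and the way the convective term is written. A joint oscillation functional for velocity and pressure, with the Stokes system as the model problem, appears in the three-dimensional compactness arguments of Lin \cite{Lin} and of Ladyzhenskaya and Seregin \cite{LS}; see also \cite{Wang}. Adding the gradient of a harmonic pressure to the velocity is an idea of Wolf \cite{Wolf}. Our contribution is to combine these devices in a direct estimate that is sharp enough to finish the proof in one pass.

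The bounds in \cite{CS1} depend on the modulus of continuity of $\omega\mapsto\int_\omega|u|^4dz$. That modulus is controlled there in the absence of boundaries, by means of a generalized Ladyzhenskaya inequality. As a supplement, we show that the dependence can be dropped from the local theorem itself. This follows from an energy inequality of hole-filling type (compare \cite{Wid}), proved in the Appendix, and from the familiar choice of a good annulus by the pigeonhole principle (see, for instance, \cite{Bar}). The supplement plays no part in the proof of the theorem.

\section{Notation and Local Regularity Theorem}

Fix domains $\Omega_1\Subset\Omega\subset\R^2$ and numbers $0<T_1<T$, and put
$$Q=\Omega\times(-T,0),\quad Q_1=\Omega_1\times(-T_1,0),\quad d=\min\{\dist(\Omega_1,\pa\Omega),\sqrt{T-T_1}\}.$$
For $z_0=(x_0,t_0)$, let $Q(z_0,r)=B(x_0,r)\times(t_0-r^2,t_0)$. Thus $Q(z_0,r)\subset Q$ whenever $z_0\in\overline Q_1$ and $r\le d$. We write $(f)_{z_0,r}$ for the mean of $f$ over $Q(z_0,r)$, and $[f]_{x_0,r}(t)$ for the mean of $f(\cdot,t)$ over $B(x_0,r)$. When the center is fixed, we omit it and write $B(r)$, $Q(r)$, $(f)_r$, $[f]_r$. The norm of $L^m(\omega)$ is $\|\cdot\|_{m,\omega}$. Our conventions are $(a\otimes b)_{ij}=a_ib_j$, $(\Div G)_i=\pa_jG_{ij}$ and $u\cdot\na u=\Div(u\otimes u)$.

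For $0\le\gamma<1$, the space $M_{2,\gamma}(Q)$ is defined by the finiteness of
$$\|F\|_{M_{2,\gamma}(Q)}=\sup_{Q(z_0,r)\subset Q}r^{1-\gamma}\Big(\frac1{|Q(z_0,r)|}\int\limits_{Q(z_0,r)}|F-(F)_{z_0,r}|^2dz\Big)^{\frac12}.$$
H\"older spaces refer to the distance $\delta(z,z')=|x-x'|+|t-t'|^{1/2}$. The seminorm of $BMO(Q_1)$ is the supremum of the mean oscillations over the cylinders $Q(z_0,r)\subset Q_1$. Constants $c$ are absolute, and constants $C$ depend only on $\gamma$.

\begin{theorem}[Constantin and Seregin]\label{main}
Let $0\le\gamma<1$. Suppose that $u\in L^4(Q;\R^2)$, $p\in L^2(Q)$ and $F\in M_{2,\gamma}(Q;\R^{2\times2})$ form a distributional solution in $Q$ of
\begin{equation}\label{ns}
\pa_tu+u\cdot\na u-\Delta u+\na p=-\Div F,\qquad \Div u=0.
\end{equation}
Then $u\in C^\gamma(\overline Q_1)$ when $\gamma>0$, and $u\in BMO(Q_1)$ when $\gamma=0$.
\end{theorem}

\begin{remark}\label{quant}
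The proof is quantitative. Put $M=\|F\|_{M_{2,\gamma}(Q)}$. There is a number $\theta=\theta(\gamma)>0$ with the following property. If $0<R\le d$ and
\begin{equation}\label{small}
\|u\|_{4,Q(z_0,R)}\le\theta^2\quad\mbox{for all }z_0\in\overline Q_1,
\end{equation}
then the H\"older or BMO seminorm of $u$ is at most $CH$, where
$$H=R^{-1-\gamma}\big(\|u\|_{4,Q}+\|p\|_{2,Q}\big)+M.$$
For $\gamma>0$ we also have $\sup_{Q_1}|u|\le CHR^\gamma$. A radius satisfying \eqref{small} exists by the absolute continuity of $\int|u|^4dz$. It is determined by $\gamma$, $d$ and the modulus of that continuity, so the bounds depend on the same data as in \cite{CS1}.
\end{remark}

The next statement removes the modulus from these data.

\begin{pro}\label{unif}
Under the hypotheses of Theorem \ref{main}, condition \eqref{small} holds with a radius $R$ that depends only on $\gamma$, $d$, $\|u\|_{4,Q}$, $\|p\|_{2,Q}$ and $M$. Hence these five quantities alone bound the norms in Theorem \ref{main}.
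\end{pro}

\begin{remark}
Consider a finite energy solution of the Cauchy problem in $\R^2\times(0,T)$ with $p\in L^2$ and $F\in L^2\cap L^m$, $4<m<\infty$. The energy estimate gives $\|u\|_4\le c(\|u(\cdot,0)\|_2+\|F\|_2)$, Plancherel's theorem gives $\|p\|_2\le\|u\|_4^2+\|F\|_2$, and H\"older's inequality gives $M\le c\|F\|_m$ for $\gamma=1-4/m$. Proposition \ref{unif}, applied on translates of a fixed cylinder, then yields the uniform bounds on $\R^2\times[s,T]$, $s>0$, of \cite[Proposition 2.4]{CS1}.
\end{remark}

\section{Proof of Theorem \ref{main}}

We work with the single functional
$$E(r)=E(z_0,r)=\|u-(u)_r\|_{4,Q(r)}+\|p-[p]_r\|_{2,Q(r)}.$$
For every constant vector $a$ and every function $b=b(t)$,
\begin{equation}\label{min}
E(r)\le2\|u-a\|_{4,Q(r)}+\|p-b\|_{2,Q(r)}.
\end{equation}
In particular, $E(r)\le2E(r')$ for $r\le r'$.

We use three textbook facts, in which the equations are understood in the sense of distributions; see \cite[Chapter 2]{Ev} and \cite[Chapter III]{LSU}.
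\begin{itemize}
\item[(a)] If $\Delta f=0$ in $B(1)$, then $|\na f|+|\na^2f|\le c\|f\|_{2,B(1)}$ on $B(3/4)$.
\item[(b)] If $\pa_tg=\Delta g$ in $Q(3/4)$, then $|\na g|+|\pa_tg|\le c\|g\|_{4,Q(3/4)}$ on $Q(1/2)$.
\item[(c)] If $S=\R^2\times(-1,0)$ and $G\in L^2(S)$, then the equation $\pa_tw-\Delta w=-\Div G$ has a solution in $S$ with $\|w\|_{4,S}\le c\|G\|_{2,S}$.
\end{itemize}
In (c), $w$ is the solution with zero initial data. The bound follows from the energy estimate $\sup_t\|w(\cdot,t)\|^2_{2,\R^2}+\|\na w\|^2_{2,S}\le2\|G\|^2_{2,S}$ and Ladyzhenskaya's inequality \cite{La}, which after integration in time reads
\begin{equation}\label{lad}
\|w\|^4_{4,S}\le2\sup_t\|w(\cdot,t)\|^2_{2,\R^2}\,\|\na w\|^2_{2,S}.
\end{equation}

\begin{lemma}\label{decay}
Let $u\in L^4(Q(r))$ and $p,G\in L^2(Q(r))$ satisfy
\begin{equation}\label{stokes}
\pa_tu-\Delta u+\na p=-\Div G,\qquad\Div u=0
\end{equation}
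in $Q(r)$. Then, for $0<\theta\le1/2$,
$$E(\theta r)\le c\,\theta^2E(r)+c\,\|G\|_{2,Q(r)}.$$
\end{lemma}

\noindent\textsc{Proof}. The system and all the norms involved are preserved when $(u,p,G)$ is replaced by $(ru,r^2p,r^2G)(x_0+rx,t_0+r^2t)$. So let $z_0=0$ and $r=1$. After subtracting $(u)_1$ from $u$ and $[p]_1$ from $p$, we may also assume that $E(1)=\|u\|_{4,Q(1)}+\|p\|_{2,Q(1)}$.

First we remove the force. Extend $G$ by zero to $S$ and define $q$ by its Fourier transform in $x$, $\widehat q=-\xi_i\xi_j|\xi|^{-2}\widehat G_{ij}$. Then $-\Delta q=\Div\Div G$ and $\|q\|_{2,S}\le\|G\|_{2,S}$. Let $w$ be given by (c) for the tensor $G+q\mathbb I$, so that
\begin{equation}\label{wq}
\|w\|_{4,S}+\|q\|_{2,S}\le c\|G\|_{2,Q(1)}.
\end{equation}
Taking the divergence of \eqref{stokes} gives $-\Delta p=\Div\Div G$. Hence $v=u-w$ and $\pi=p-q$ satisfy
$$\pa_tv-\Delta v+\na\pi=0,\qquad\Delta\pi=0\qquad\mbox{in }Q(1),$$
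and
$$N:=\|v\|_{4,Q(1)}+\|\pi\|_{2,Q(1)}\le E(1)+c\|G\|_{2,Q(1)}.$$

Next we show that $v$ is Lipschitz in the parabolic metric. For almost every $t$ the function $\pi(\cdot,t)$ is harmonic. By (a),
$$\mu(t)=\sup_{B(3/4)}\big(|\na\pi(\cdot,t)|+|\na^2\pi(\cdot,t)|\big)\quad\mbox{satisfies}\quad\|\mu\|_{2,(-1,0)}\le cN.$$
Put
$$h(x,t)=\int_{-1}^t\na\pi(x,s)\,ds.$$
By the Cauchy-Schwarz inequality in time, $|h|\le cN$ and $|h(z)-h(z')|\le cN\delta(z,z')$ on $Q(3/4)$. Since $\pa_th=\na\pi$ and $\Delta h=0$, the sum $v+h$ solves the heat equation in $Q(3/4)$, and its $L^4$ norm there is at most $cN$. Applying (b) to $v+h$ and subtracting $h$, we get
$$|v(z)-v(z')|\le cN\delta(z,z')\qquad\mbox{for }z,z'\in Q(1/2).$$

Now let $a$ be the value of $v$ at some point of $Q(\theta)$, and let $b(t)=\pi(0,t)$. On $Q(\theta)$ we have $|v-a|\le c\theta N$ and $|\pi-b|\le\theta\mu(t)$. Since $|Q(\theta)|^{1/4}$ and $|B(\theta)|^{1/2}$ are both at most $c\theta$,
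$$\|v-a\|_{4,Q(\theta)}+\|\pi-b\|_{2,Q(\theta)}\le c\theta^2N.$$
Together with \eqref{min} and \eqref{wq}, this gives $E(\theta)\le c\theta^2N+c\|G\|_{2,Q(1)}$. The bound for $N$ completes the proof. \qed

\medskip
We now prove Theorem \ref{main} and Remark \ref{quant}. Let $z_0\in\overline Q_1$ and $r\le d$. Because $\Div u=0$, equation \eqref{ns} takes the form \eqref{stokes} in $Q(r)$ with
$$G=F-(F)_r+(u-(u)_r)\otimes u,\qquad\|G\|_{2,Q(r)}\le cMr^{1+\gamma}+\|u\|_{4,Q(r)}E(r).$$
By Lemma \ref{decay}, there is an absolute constant $c_0$ such that
\begin{equation}\label{step}
E(\theta r)\le c_0\big(\theta^2+\|u\|_{4,Q(r)}\big)E(r)+c_0Mr^{1+\gamma}.
\end{equation}
Fix $\theta\in(0,1/2]$ with $4c_0\theta^{1-\gamma}\le1$, and then $R$ as in \eqref{small}. In terms of $e(r)=r^{-1-\gamma}E(r)$, inequality \eqref{step} gives
$$e(\theta r)\le\tfrac12e(r)+c_0\theta^{-2}M,\qquad0<r\le R.$$
By induction, $e(\theta^kR)\le e(R)+2c_0\theta^{-2}M\le CH$ for all $k\ge0$. For $\theta^{k+1}R<r\le\theta^kR$ we have $E(r)\le2E(\theta^kR)$, so $E(r)\le CHr^{1+\gamma}$ for every $r\le R$. H\"older's inequality now yields
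\begin{equation}\label{camp}
\frac1{|Q(z_0,r)|}\int\limits_{Q(z_0,r)}|u-(u)_{z_0,r}|\,dz\le\frac cr\,E(z_0,r)\le CHr^\gamma
\end{equation}
for all $z_0\in\overline Q_1$ and $0<r\le R$.

If $\gamma=0$, this is the BMO estimate, because the mean oscillation on a cylinder of radius $r>R$ is at most $cR^{-1}\|u\|_{4,Q}\le cH$.

If $\gamma>0$, then \eqref{camp} is Campanato's criterion for H\"older continuity \cite{DaPr}. We recall the argument, to show that it covers all of $\overline Q_1$. By \eqref{camp}, the mean of $u$ over any cylinder of radius at least $r/2$ contained in $Q(z,r)$ differs from $(u)_{z,r}$ by at most $CHr^\gamma$. Summing a geometric series, we see that $(u)_{z,r}$ has a limit as $r\to0$ for every $z\in\overline Q_1$. By Lebesgue's theorem this limit is a representative of $u$, and
$$|u(z)-(u)_{z,r}|\le CHr^\gamma,\qquad0<r\le R.$$
The choice $r=R$ gives $|u(z)|\le CHR^\gamma$. Let $z,z'\in\overline Q_1$ with $t'\le t$, and put $\delta=\delta(z,z')$. If $\delta\le R/2$, then $Q(z',\delta)\subset Q(z,2\delta)$, and comparison of the two means gives $|u(z)-u(z')|\le CH\delta^\gamma$. If $\delta>R/2$, the same inequality follows from the bound on $|u|$. This proves Theorem \ref{main}. \qed

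\medskip
\noindent\textsc{Proof of Proposition \ref{unif}}. For $Q(z_0,2r)\subset Q$, put
$$A(r)=Q(z_0,2r)\setminus Q(z_0,r),\qquad\kappa(r)=\int\limits_{A(r)}\big(|u|^4+|p|^2\big)dz.$$
We show in the Appendix that
\begin{equation}\label{shell}
\|u\|^2_{4,Q(z_0,r)}\le c\big(\kappa(r)^{1/2}+\kappa(r)+M^2r^{2+2\gamma}\big).
\end{equation}
Let $K=\|u\|^4_{4,Q}+\|p\|^2_{2,Q}$, $z_0\in\overline Q_1$, $0<\varrho\le d$ and $n\in\mathbb N$. The shells $A(2^{-j}\varrho)$, $1\le j\le n$, are disjoint, so $\kappa(2^{-j}\varrho)\le K/n$ for some $j$. Applying \eqref{shell} with $r=2^{-j}\varrho\ge2^{-n}\varrho$, we obtain
$$\|u\|^2_{4,Q(z_0,2^{-n}\varrho)}\le c\big((K/n)^{1/2}+K/n+M^2\varrho^{2+2\gamma}\big).$$
Choose $\varrho$ in terms of $\gamma,d,M$, and $n$ in terms of $\gamma,K$, so that the right-hand side is at most $\theta^4$. Then \eqref{small} holds with $R=2^{-n}\varrho$. \qed

\section{Appendix: An Energy Inequality on Shells}

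We prove \eqref{shell}. Subtract $(F)_{2r}$ from $F$, so that $\|F\|_{2,Q(2r)}\le cMr^{1+\gamma}$, and rescale to $z_0=0$, $r=1$ as in Lemma \ref{decay}. This changes neither $\kappa$ nor the norms of $u$ and $F$ in question. It is enough to show that
\begin{equation}\label{shell1}
\|u\|^2_{4,Q(1)}\le cJ,\qquad J=\int\limits_{A(1)}\big(|u|^2+|u|^4+|p|^2\big)dz+\|F\|^2_{2,Q(2)},
\end{equation}
because $\int_{A(1)}|u|^2dz\le c\kappa(1)^{1/2}$.

Fix a smooth function $0\le\varphi\le1$ on $\R^2\times(-4,0)$, with bounded derivatives, that equals $1$ on $Q(1)$ and vanishes outside $Q(3/2)$. Put $U=\varphi u$ and $\Sigma=u\otimes u+p\mathbb I+F\in L^2(Q(2))$. Then
$$\pa_tU-\Delta U=(\pa_t\varphi+\Delta\varphi)u+\Sigma\na\varphi-\Div(\varphi\Sigma+2u\otimes\na\varphi).$$
The right-hand side lies in $L^2(-4,0;W^{-1,2}(\R^2))$, and $U\in L^2$ vanishes for $t$ near $-4$. Solutions of the heat equation in this class are unique, as the Fourier transform in $x$ shows. Hence $U$ belongs to $C([-4,0];L^2)\cap L^2(-4,0;W^{1,2})$ and satisfies the energy identity. The same reasoning with a larger cutoff gives $\na u\in L^2(Q(7/4))$.

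We may therefore integrate by parts in the energy identity. Using $\Div u=0$, we find
\begin{align*}
\frac12\frac d{dt}\int|U|^2dx+\int|\na U|^2dx=\int\Big(&|u|^2(\varphi\pa_t\varphi+|\na\varphi|^2)+(|u|^2+2p)\,U\cdot\na\varphi\\
&+F:(U\otimes\na\varphi)+\varphi F:\na U\Big)dx.
\end{align*}
Each term on the right except the last contains a derivative of $\varphi$, and so vanishes outside $A(1)$. By Young's inequality, the absolute values of these terms have space-time integral at most $cJ$. The last term is at most $\frac12|F|^2+\frac12|\na U|^2$ on $Q(2)$. Integration in time gives
$$\sup_{-4<t<0}\int|U|^2dx+\int_{-4}^0\int|\na U|^2dx\,dt\le cJ.$$
Since $U=u$ on $Q(1)$, inequality \eqref{lad} for $U$ yields \eqref{shell1}. \qed

\end{document}
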